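\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lbar}{\overline{\Lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[A formula for gamma factors in families]{An explicit formula for Deligne--Langlands gamma factors in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a $p$-adic field and $k$ an algebraically closed field of characteristic $\ell\neq 0,p$. Helm and Moss showed that the Deligne--Langlands gamma factor extends uniquely to families of representations of the Weil group of $F$ over Noetherian $W(k)$-algebras. Their proof rests on Yasuda's theory of local constants in torsion rings. We give an elementary proof that uses local constants only over fields of characteristic zero. It writes the gamma factor of a family in closed form: the tame part is a ratio of two Euler products, and the wild part is a product of determinants and fixed monomials.
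\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $F$ be a $p$-adic field with residue field $\FF_q$, and let $W_F\supset I_F\supset P_F$ be its Weil, inertia and wild inertia groups. A representation $\rho$ of $W_F$ in characteristic zero has a gamma factor
$$\gamma(\rho,X,\psi)=\epsilon(\rho,X,\psi)\frac{L(\rho^{\vee},\frac1{qX})}{L(\rho,X)}.$$
The terms on the right jump when $\rho$ moves in a family, because the space $\rho^{I_F}$ does. Helm and Moss \cite{HM} proved that the gamma factor nevertheless varies algebraically, a fact used in their proof of the local Langlands correspondence in families \cite{HM2}. The purpose of this note is to prove their theorem by exhibiting a formula for $\gamma(\rho,X,\psi)$ that makes sense over any coefficient ring in question.

\subsection{Statement of the main result}
Fix an algebraically closed field $k$ of characteristic $\ell\ne0,p$, and put $\Lambda=W(k)$. For a $\Lambda$-algebra $R$ write $R(X)=S^{-1}R[X,X^{-1}]$, where $S$ is the set of Laurent polynomials with invertible highest and lowest coefficients. Let $\psi:F\to\Lambda^\times$ be a nontrivial smooth character, and put $\psi_E=\psi\circ\tr_{E/F}$ for $E/F$ finite.

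\begin{thm}[{\cite[Theorem 1.1]{HM}}]\label{main}
There is exactly one rule assigning an element $\gamma_R(\rho,X,\psi)\in R(X)$ to each Noetherian $\Lambda$-algebra $R$ and each $\ell$-adically continuous $\rho:W_F\to GL_n(R)$ in such a way that:
\begin{enumerate}
\item every homomorphism $R\to R'$ of Noetherian $\Lambda$-algebras carries $\gamma_R(\rho,X,\psi)$ to $\gamma_{R'}(\rho\otimes_RR',X,\psi)$;
\item $\gamma_R(\rho,X,\psi)$ is the classical factor $\gamma(\rho,X,\psi)$ whenever $\rho$ is an $\ell$-adic representation over the fraction field $R$ of a complete Noetherian local domain of characteristic zero with residue field $k$.
\end{enumerate}
This rule has two further properties:
\begin{enumerate}[resume]
\item it is multiplicative in short exact sequences;
\item for $E/F$ finite of residue degree $f$, and $r$ a virtual smooth representation of $W_E$ over $R$ of degree zero, $\gamma_R(\Ind_{E/F}r,X,\psi)=\gamma_R(r,X^f,\psi_E)$.
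\end{enumerate}
\end{thm}

The formula is as follows. Clifford theory gives $\rho=\bigoplus_\tau\Ind(\tilde\tau\otimes M_\tau)$, where the $\tilde\tau$ are fixed representations over $\Lambda$ and the $M_\tau$ are tame families. For suitably normalized $\psi$, we have
\begin{equation}\label{intro}
\gamma_R(\rho,X,\psi)=\frac{Z(\rho^{P_F},X)}{Z^*(\rho^{P_F},\frac1{qX})}\prod_{\tau\neq1}\gamma(\Ind\tilde\tau,X,\psi)^{\rk M_\tau}\det M_\tau(c_\tau).
\end{equation}
Here $Z$ and $Z^*$ are Euler products over the closed points of $\mathbb{G}_{m,\FF_q}$, and the $c_\tau$ are elements of the Weil group that do not depend on $\rho$. Properties (1) and (3) can be read off from the formula, and (2) comes down to identities between abelian Gauss sums.

\subsection{Relationship to previous work}
Helm and Moss factor $\gamma$ as Deligne's modified factor $\epsilon_0$ times a ratio of $L$-factors, and interpolate the two separately. For $\epsilon_0$ they quote Yasuda's cohomological construction over complete local rings \cite{Ya1}, descend it to the universal rings of \cite{Helm}, and glue. They also need the Swan conductor in families. There are other constructions of $\epsilon_0$. That of \v{C}esnavi\v{c}ius \cite{Ces} requires a normal base. Kakde's construction over Iwasawa algebras \cite{Kakde} is independent of Yasuda's, but uses integral logarithms and congruences in $K_1$ of group rings. The proof below needs none of these constructions, and it has no descent or gluing step and no Swan conductor in families. Beyond textbook algebra and local class field theory, it assumes only the classical theory recalled in Section \ref{fields} and the Hasse--Davenport relation.

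Several ingredients are known, and we reprove them in the form we need. The Clifford decomposition is modeled on \cite[\S2.4.4]{CHT} and \cite[\S1]{BH}. The flatness and reducedness in Proposition \ref{moduli} are due to Helm \cite{Helm} (see also \cite{DHKM}), and we follow his dimension count. Lemmas \ref{finite} and \ref{monodromy} are standard, and versions of them appear in \cite{HM}. Proposition \ref{twist} is a special case of a theorem of Deligne and Henniart \cite[\S4]{DH}, to whom its method is also due. Finally, $Z$ is the $L$-function of a tame local system on $\mathbb{G}_m$ twisted by an Artin--Schreier sheaf, and the link between such $L$-functions and local constants is familiar from \cite{Del,Lau,Ya2}, although we make no use of it. What we add is the observation that a ratio of two such Euler products can serve as the \emph{definition} of the whole tame gamma factor of a family, and the resulting proof of Theorem \ref{main} through \eqref{intro}.

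\subsection{Outline}
Section \ref{families} decomposes a family into tame pieces and lifts it to characteristic zero. Section \ref{fields} recalls gamma factors over fields. Sections \ref{tame} and \ref{wild} treat the tame and wild factors of \eqref{intro}. Section \ref{proof} proves Theorem \ref{main}.

\section{Families over Noetherian base rings}\label{families}
Throughout, $R$ is a Noetherian $\Lambda$-algebra, $K$ is an algebraic closure of $\Lambda[1/\ell]$, and $\Lbar$ is the integral closure of $\Lambda$ in $K$. Fix a geometric Frobenius element $\Fr$ and a topological generator $\sigma$ of $I_F/P_F$. With $\varphi=\Fr^{-1}$ and $\ZZ'=\varprojlim_{p\nmid h}\ZZ/h$, we have $W_F/P_F=\sigma^{\ZZ'}\rtimes\varphi^{\ZZ}$ and $\varphi\sigma\varphi^{-1}=\sigma^q$.

By a \emph{representation over $R$} we mean a finitely generated projective $R$-module with a linear action of $W_F$ that is trivial on an open subgroup of $P_F$. It is \emph{tame} if $P_F$ acts trivially, and \emph{smooth} if an open subgroup of $I_F$ does.

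\begin{defn}[{\cite[\S2]{HM}}]
Suppose first that $R$ is $\ell$-adically separated, that is, $\bigcap_i\ell^iR=0$. A homomorphism $\rho:W_F\to GL_n(R)$ is \emph{$\ell$-adically continuous} if it is smooth modulo every $\ell^i$. For general $R$, the requirement is that $\rho$ be isomorphic, Zariski locally, to a base change of such a homomorphism from an $\ell$-adically separated Noetherian $\Lambda$-algebra.
\end{defn}

\begin{lemma}\label{finite}
An $\ell$-adically continuous $\rho$ is trivial on an open subgroup of $P_F$.
\end{lemma}
\begin{proof}
We may take $R$ separated. Let $P'$ be the kernel of $P_F\to GL_n(R/\ell)$. Its image in $GL_n(R/\ell^i)$ is a finite $p$-group of $\ell$-power exponent, hence trivial, for all $i$.
\end{proof}

\subsection{Reduction to tame families}
For every finite $p$-group $G$ we have $\Lambda[G]=\prod_\tau\End_\Lambda(\tau)$, where the $\tau$ are the lifts to $\Lambda$ of the irreducible $k$-representations \cite[\S15.5]{Serre}. Their ranks are powers of $p$. Let $G$ run over the quotients of $P_F$ by open subgroups normal in $W_F$. Then $W_F$ permutes the classes $\tau$, and the stabilizer of $\tau$ is $W_{E_\tau}$ for a finite tamely ramified extension $E_\tau/F$.

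\begin{lemma}\label{extend}
Each $\tau$ extends to a smooth representation $\tilde\tau$ of $W_{E_\tau}$ over $\Lambda$ with finite image.
\end{lemma}
\begin{proof}
Put $E=E_\tau$ and $m=\rk\tau$. For $w\in W_E$ there is $T_w\in GL(\tau)$ with $T_w\tau(g)T_w^{-1}=\tau(wgw^{-1})$ for all $g\in P_F$. As $\Lambda^\times$ is $p$-divisible, we may take $\det T_w=1$. If $w^h$ acts trivially on $G$, then $T_w^h$ is a scalar in $\mu_m$. In particular $T_w$ has finite order.

Write $I_E=P_F\rtimes s^{\ZZ'}$. For $w=s$ we can take $h$ prime to $p$, and then rescale $T_s$ by an element of $\mu_m$ so that $T_s^h=1$. This extends $\tau$ to a smooth representation $\tau_1$ of $I_E$ whose determinant has $p$-power order. It is the only such extension, since any other is a twist of $\tau_1$ by a character of order prime to $p$, and $m$ is a power of $p$. For a Frobenius element $w$ of $W_E$, uniqueness gives $T_w\tau_1(g)T_w^{-1}=\tau_1(wgw^{-1})$ on $I_E$. Now set $\tilde\tau(w)=T_w$.
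\end{proof}

Fix one $\tau$ in each $W_F$-orbit and an extension $\tilde\tau$, with $\tilde 1=1$. For a representation $\rho$ over $R$, put $M_\tau=M_\tau(\rho)=\Hom_{P_F}(\tilde\tau,\rho)$. This is a tame representation of $W_{E_\tau}$ over $R$. Since it is cut out of $\tilde\tau^\vee\otimes_\Lambda\rho$ by averaging over a finite $p$-group, its formation is exact and commutes with base change. Evaluation identifies $\tilde\tau\otimes_\Lambda M_\tau$ with the $\tau$-isotypic part of $\rho$, and $W_F$ permutes the isotypic parts. Hence
\begin{equation}\label{clifford}
\rho\cong\bigoplus_\tau\Ind_{E_\tau/F}(\tilde\tau\otimes_\Lambda M_\tau),
\end{equation}
with finitely many nonzero terms.

\subsection{Lifting to characteristic zero}
\begin{defn}
A \emph{test ring} is a flat $\Lambda$-algebra $A$ of finite type such that $A\otimes_\Lambda K$ is reduced and the \emph{integral points} $A\to\Lbar$ are Zariski dense in $\Spec(A\otimes_\Lambda K)$.
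\end{defn}

Tensor products of test rings are test rings, and the coordinate ring of $GL_n$ is one. An element of a test ring that vanishes at all integral points is zero. In particular test rings are $\ell$-adically separated, because $\Lbar$ is.

\begin{prop}\label{moduli}
The $\Lambda$-algebra $A_{q,n}$ classifying pairs $(\Phi,\Sigma)\in GL_n\times GL_n$ with $\Phi\Sigma\Phi^{-1}=\Sigma^q$ is a test ring.
\end{prop}
\begin{proof}
Put $e=q^{n!}-1$. At a point over $k$ or $K$, the map $\lambda\mapsto\lambda^q$ permutes the eigenvalues of $\Sigma$, so
\begin{equation}\label{unipotent}
(\Sigma^e-1)^n=0.
\end{equation}
Thus the conjugacy class of $\Sigma$ divides each of the two fibers into finitely many strata. The stratum through $(\Phi_0,\Sigma_0)$ consists of the pairs
\begin{equation}\label{stratum}
(g\Phi_0zg^{-1},g\Sigma_0g^{-1}),\qquad g\in GL_n,\quad z\in C^\times,
\end{equation}
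where $C$ is the algebra of matrices commuting with $\Sigma_0$. It is irreducible of dimension $(n^2-\dim C)+\dim C=n^2$. So at each closed point of characteristic $\ell$, the $n^2$ defining equations followed by $\ell$ form a regular sequence on the regular scheme $GL_{n,\Lambda}^2$. Hence $A_{q,n}$ is flat. Likewise $A_{q,n}\otimes K$ is a complete intersection, so it is reduced if it is generically reduced. It remains to show that each stratum over $K$ contains a dense set of integral points, and a point at which the fiber is smooth.

As $\Sigma$ is conjugate to $\Sigma^q$, its Jordan blocks at $\lambda$ and at $\lambda^q$ have the same sizes. So we may take $\Sigma_0$ to be multiplication by $t$ on $\bigoplus_iK[t]/(f_i^{m_i})$, where each $f_i$ is the product of the $t-\lambda$ over one orbit of $\lambda\mapsto\lambda^q$ in $\mu_e$. The endomorphism $\phi_i:t\mapsto t^q$ of the algebra $\Lbar[t]/(f_i^{m_i})$ is invertible, because over the residue field $k$ the element $t$ has finite order prime to $p$. With $\Phi_0=\bigoplus\phi_i$ we get an integral point of the stratum. The pairs $(g,z)$ congruent to $(1,1)$ modulo $\ell\Lbar$ are Zariski dense in $M_n(K)\times C$, so \eqref{stratum} supplies a dense set of integral points.

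The differential of $\Phi\Sigma\Phi^{-1}\Sigma^{-q}$ at a solution is
$$(u,v)\longmapsto u-\Sigma^qu\Sigma^{-q}+\Phi v\Phi^{-1}-\sum_{j=0}^{q-1}\Sigma^jv\Sigma^{-j}.$$
Let $Y$ be orthogonal to its image under the trace pairing. Then $Y$ commutes with $\Sigma^q$, and hence with $\Sigma$, whose commutant has the same dimension. The terms in $v$ now give $\Phi Y\Phi^{-1}=q^{-1}Y$. Take $\Sigma=\Sigma_0$ and $\Phi=\bigoplus z_i\phi_i$ with generic $z_i\in K^\times$. This forces the off-diagonal blocks of $Y$ to vanish. The $i$-th diagonal block is multiplication by some $y\in K[t]/(f_i^{m_i})$ with $\phi_i(y)=q^{-1}y$. The matrix entries of $\phi_i$ in the monomial basis are algebraic integers, and $q^{-1}$ is not one, so $y=0$. The differential is therefore surjective at this point.
\end{proof}

\begin{prop}\label{lift}
\begin{enumerate}
\item There is a tame, $\ell$-adically continuous representation of $W_F$ over $A_{q,n}$ in which $(\varphi,\sigma)$ acts by the universal pair $(\Phi,\Sigma)$.
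\item Let $\rho:W_F\to GL_n(R)$ be $\ell$-adically continuous or smooth. Zariski locally on $\Spec R$, it is the base change of an $\ell$-adically continuous $W_F\to GL_n(A)$ with $A$ a test ring.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{moduli}, the identity \eqref{unipotent} holds over $A_{q,n}$. It therefore holds for any pair of automorphisms with $\Phi\Sigma\Phi^{-1}=\Sigma^q$ of a projective $R$-module of rank $n$. Let $B=\ZZ_\ell[t]/(t^e-1)^n$. The order of $t$ in each $B/\ell^i$ is prime to $p$, so $\alpha\mapsto t^\alpha$ extends to a continuous homomorphism $\ZZ'\to B^\times$. Write $\Sigma^\alpha$ for the image of $t^\alpha$ under $t\mapsto\Sigma$.

Modulo $\ell^i$, the function $\alpha\mapsto\Sigma^\alpha$ is locally constant. Since $A_{q,n}$ is separated, the relation $\Phi\Sigma^\alpha\Phi^{-1}=\Sigma^{q\alpha}$ extends from $\ZZ$ to $\ZZ'$. So $\varphi\mapsto\Phi$, $\sigma^\alpha\mapsto\Sigma^\alpha$ defines the representation in (1), which we call \emph{universal}.

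For (2), we may assume that $\Spec R$ is connected, and either that $\rho$ is smooth, or that $R$ is separated and $\rho$ is smooth modulo every $\ell^i$. If $M$ is a smooth tame representation of constant rank and $\Sigma=M(\sigma)$, then
$$M(\sigma^\alpha)=\Sigma^\alpha\quad\text{for all }\alpha\in\ZZ'.$$
Indeed, if $\Sigma$ has order $h$, both sides depend only on $\alpha$ modulo $h$, the ideal $(t^h-1)B$ being closed. Over a separated ring, the same identity follows when $M$ is only smooth modulo every $\ell^i$. It thus applies to each $M_\tau$, with $E_\tau$ in place of $F$. Now localize so that the $M_\tau$ are free. Each is then a base change of a universal representation of $W_{E_\tau}$. Forming the right side of \eqref{clifford} over the tensor product of the corresponding test rings lifts a $GL_n(R)$-conjugate of $\rho$. To lift $\rho$ itself, tensor with the coordinate ring of $GL_n$ and conjugate by the tautological matrix.
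\end{proof}

\section{Gamma factors over fields}\label{fields}
Let $\kappa$ be a field containing $\Lambda$. We follow the conventions of \cite{Del}: the reciprocity map sends $\Fr$ to a uniformizer, $n(\psi)$ is the largest $n$ such that $\psi$ is trivial on $\fp_F^{-n}$, and $a(r)$ is the Artin conductor. Haar measures give the ring of integers volume $1$. A smooth representation $r$ over $\kappa$ has a local constant $\epsilon(r,\psi)\in\kappa^\times$, and one sets $L(r,X)=\det(1-X\Fr\mid r^{I_F})^{-1}$ and
$$\gamma(r,X,\psi)=\epsilon(r,\psi)X^{a(r)+n(\psi)\dim r}\,\frac{L(r^\vee,\frac1{qX})}{L(r,X)}.$$
We use the following facts (\cite[\S\S3--6]{Del}, \cite[\S3]{Tate}).
\begin{enumerate}[label=(D\arabic*)]
\item $\gamma$ is multiplicative in exact sequences and unchanged by extension of $\kappa$.
\item $\gamma(\Ind_{E/F}r,X,\psi)=\gamma(r,X^{f(E/F)},\psi_E)$ for $r$ virtual of degree zero.
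\item $\gamma(r,X,\psi(b\,\cdot))=\det r(b)\,(qX)^{v(b)\dim r}\gamma(r,X,\psi)$ for $b\in F^\times$.
\item Let $\chi$ be a character and let $v(c)=a(\chi)+n(\psi)$. Then $\epsilon(\chi,\psi)$ equals $\chi(c)q^{n(\psi)}$ if $\chi$ is unramified, and $\int_{c^{-1}\cO_F^\times}\chi^{-1}(z)\psi(z)\,dz$ otherwise. The product $\epsilon(\chi,\psi)\epsilon(\chi^{-1},\psi^{-1})$ is a power of $q$.
\end{enumerate}

\begin{lemma}\label{unit}
If $U$ is a smooth representation over $\Lambda$ with finite image and $U^{P_F}=0$, then $\gamma(U,X,\psi):=\gamma(U[1/\ell],X,\psi)$ lies in $\Lambda^\times X^{\ZZ}$.
\end{lemma}
\begin{proof}
The $L$-factors are trivial, so we must show that the local constant, an element of $\Lambda[1/\ell]$, is a unit of $\Lbar$. By Brauer's theorem in degree zero \cite[\S1]{Del}, the virtual representation $U-(\rk U)\cdot1$ is, over $K$, an integral combination of terms $\Ind_{E/F}(\chi-1)$ with $\chi$ of finite order. By (D1) and (D2) we are reduced to characters of finite order. For these, (D4) shows that $\epsilon(\chi,\psi)$ and $\epsilon(\chi^{-1},\psi^{-1})$ lie in $\Lbar$ and that their product is a unit.
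\end{proof}

Suppose now that $\kappa$ is the fraction field of a complete Noetherian local domain $R_0$ with residue field $k$. An \emph{$\ell$-adic representation} over $\kappa$ is one obtained from a homomorphism $W_F\to GL_n(R_0)$ that is continuous for the topology of the maximal ideal. For example, an integral point of a test ring takes values in the ring of integers of a finite extension $\kappa$ of $\Lambda[1/\ell]$, and the representations of Proposition \ref{lift} specialize there to $\ell$-adic ones.

By the monodromy theorem \cite[Proposition 4.1.6]{EH}, an $\ell$-adic representation has the form $\rho(\Fr^jg)=r(\Fr^jg)\exp(t_\ell(g)N)$ for $g\in I_F$. Here $t_\ell:I_F\to\ZZ_\ell$ is a fixed surjection, $r$ is smooth, and $N$ is a nilpotent operator that commutes with $r(I_F)$ and satisfies $r(\Fr)N=q^{-1}Nr(\Fr)$. By definition, $\gamma(\rho,X,\psi)$ is obtained from $\gamma(r,X,\psi)$ by replacing $r$ and $r^\vee$ in the $L$-factors by the kernels of $N$ and of its transpose, and multiplying by $\det(-X\Fr\mid Q)$, where $Q=r^{I_F}/(\ker N)^{I_F}$.

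\begin{lemma}\label{monodromy}
An $\ell$-adic representation $\rho$ has a filtration with smooth graded pieces $r_i$ such that $\gamma(\rho,X,\psi)=\prod_i\gamma(r_i,X,\psi)$.
\end{lemma}
\begin{proof}
The subspaces $\ker N^i$ are stable under $\rho$ and $r$, and the two actions agree on the graded pieces. By (D1) it suffices to show that $\rho$ and $r$ have the same gamma factor. The quotient of $(r^\vee)^{I_F}$ by the kernel of the transpose of $N$ is dual to $N(r^{I_F})$, and $N$ identifies the latter space with $Q$, with Frobenius acting by $q^{-1}\Fr$. Hence
\[
\frac{\gamma(\rho,X,\psi)}{\gamma(r,X,\psi)}=\det(-X\Fr\mid Q)\,\frac{\det(1-X^{-1}\Fr^{-1}\mid Q)}{\det(1-X\Fr\mid Q)}=1.\qedhere
\]
\end{proof}

Let $F_d/F$ denote the unramified extension of degree $d$.

\begin{lemma}\label{generators}
Let $\kappa$ be algebraically closed. Every irreducible smooth tame representation over $\kappa$ is $\Ind_{F_d/F}\xi$ for some $d$ and some tame character $\xi$. The virtual representations $\Ind_{F_d/F}(\xi-1)$ generate the group of smooth tame virtual representations of degree zero.
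\end{lemma}
\begin{proof}
Choose a character of $I_F$ occurring in the representation, and let $W_{F_d}$ be its stabilizer. An eigenvector of $\Fr^d$ in the corresponding eigenspace gives a character $\xi$ of $W_{F_d}$. Then $\Ind_{F_d/F}\xi$ is irreducible and maps nontrivially to the given representation. The second claim follows, since $\Ind_{F_d/F}1$ is a sum of $d$ unramified characters.
\end{proof}

\section{Interpolating the tame part}\label{tame}
Fix a nontrivial character $\theta:\FF_p\to\Lambda^\times$, the same for all base fields, and put $\theta_d=\theta\circ\tr_{\FF_{q^d}/\FF_p}$. Fix a uniformizer $\varpi$ of $F$. We call an additive character $\psi_0$ \emph{adapted} to $\varpi$ if $\psi_0(y/\varpi)=\theta_1(\bar y)$ for all $y\in\cO_F$. Such characters exist, they have $n(\psi_0)=0$, and $\psi_{0,F_d}$ is again adapted to $\varpi$.

For a tame character $\xi:F_d^\times\to\kappa^\times$, with $[x]$ denoting the Teichm\"uller lift, put
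$$g(\xi)=\sum_{x\in\FF_{q^d}^\times}\theta_d(x)\,\xi(\varpi/[x]),\qquad g^*(\xi)=\sum_{x\in\FF_{q^d}^\times}\theta_d(x)^{-1}\xi(\varpi/[x])^{-1}.$$
If $\xi$ is ramified, then $g(\xi)=\epsilon(\xi,\psi_{0,F_d})$ and $g(\xi)g^*(\xi)=q^d$. If $\xi$ is unramified, then $g(\xi)=-\xi(\varpi)$ and $g(\xi)g^*(\xi)=1$. In both cases
\begin{equation}\label{rankone}
\gamma(\xi,X^d,\psi_{0,F_d})=\frac{1+g(\xi)X^d}{1+g^*(\xi)(qX)^{-d}}.
\end{equation}
The Hasse--Davenport relation \cite[Ch.~11, \S4]{IR}, which is trivial for unramified $\xi$, states that
\begin{equation}\label{HD}
-g(\xi\circ N_{F_{dj}/F_d})=(-g(\xi))^j.
\end{equation}

Formula \eqref{rankone} does not distinguish ramified from unramified characters, and we now extend it to higher rank. Choose one $x$ in each orbit of $x\mapsto x^q$ on $\overline{\FF}_q^\times$, and let $d(x)$ be the size of the orbit. Choose an element $w_x=\sigma^i\Fr^{d(x)}$, with $i\in\ZZ$, whose image in $F_{d(x)}^\times$ is $\varpi/[x]$ modulo principal units. This is possible because $\sigma$ maps to a generator of $\FF_{q^{d(x)}}^\times$.

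\begin{defn}
For a tame representation $M$ over $R$, put
$$Z(M,X)=\prod_x\det\big(1-X^{d(x)}\theta_{d(x)}(x)\,w_x\mid M\big)^{-1}\in1+XR[[X]].$$
Define $Z^*(M,X)$ in the same way, with $(M^\vee,\theta^{-1})$ in place of $(M,\theta)$.
\end{defn}

Both series commute with base change and are multiplicative in exact sequences, because each Euler factor has these properties.

\begin{lemma}\label{euler}
If $M=\Ind_{F_d/F}\xi$ for a tame character $\xi:F_d^\times\to\kappa^\times$, then $Z(M,X)=1+g(\xi)X^d$ and $Z^*(M,X)=1+g^*(\xi)X^d$.
\end{lemma}
\begin{proof}
Let $m=jd(x)$. The transfer from $W_{F_{d(x)}}$ to $W_{F_m}$ sends $w_x$ to $w_x^j$, and it corresponds to the inclusion of multiplicative groups. So $w_x^j$ maps to $\varpi/[x]$ in $F_m^\times$, modulo principal units. By the formula for an induced character, its trace on $M$ is zero if $d\nmid m$, and otherwise equals
$$T_m(x)=\sum_{i=0}^{d-1}\xi\big(N_{F_m/F_d}(\varpi/[x^{q^i}])\big).$$
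Note that $T_m(x^q)=T_m(x)$, that $\theta_{d(x)}(x)^j=\theta_m(x)$, and that $1/j=d(x)/m$. Therefore
$$\log Z(M,X)=\sum_{d\mid m}\frac{X^m}{m}\sum_{x\in\FF_{q^m}^\times}\theta_m(x)T_m(x)=\sum_{j\geq1}\frac{X^{dj}}{j}\,g(\xi\circ N_{F_{dj}/F_d}).$$
By \eqref{HD} this is $\log(1+g(\xi)X^d)$. For $Z^*$, replace $(\xi,\theta)$ by $(\xi^{-1},\theta^{-1})$.
\end{proof}

\begin{thm}\label{tamethm}
Let $M$ be a tame representation of rank $n$ over $R$.
\begin{enumerate}
\item $Z(M,X)$ and $Z^*(M,X)$ are polynomials of degree $n$ whose leading coefficients are units.
\item If $R$ is a field of characteristic zero and $M$ is smooth, then
$$\gamma(M,X,\psi_0)=\frac{Z(M,X)}{Z^*(M,\frac1{qX})}.$$
\end{enumerate}
\end{thm}
\begin{proof}
(1) The claim is local on $\Spec R$, so let $M$ be free. As each $w_x$ is a word in $\sigma$ and $\varphi$, it suffices to treat the universal representation over $A_{q,n}$. At an integral point, its composition factors over $K$ have the form $\Ind_{F_d/F}\xi$, by Lemmas \ref{monodromy} and \ref{generators}. By Lemma \ref{euler}, the coefficients of $Z$ and $Z^*$ in degrees above $n$ vanish at that point, and the product $u$ of their coefficients of degree $n$ takes one of the values $1,q,\dots,q^n$. Since $A_{q,n}$ is a test ring, the higher coefficients are zero and $\prod_{j=0}^n(u-q^j)=0$. So $u$ divides a power of $q$, and is a unit.

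(2) We may assume that the field is algebraically closed. Both sides are multiplicative, so by Lemma \ref{generators} we need only consider $M=1$ and $M=\Ind_{F_d/F}(\xi-1)$. These cases follow from (D2), \eqref{rankone} and Lemma \ref{euler}.
\end{proof}

\section{Interpolating the wild part}\label{wild}
In this section $\kappa$ ranges over algebraically closed fields containing $K$, and $M$ over smooth tame virtual representations of $W_F$ over $\kappa$ of degree zero. For two functions of $M$, write $\alpha(M)\sim\beta(M)$ if there is $c\in W_F$, independent of $\kappa$ and $M$, with $\alpha(M)=\det M(c)\,\beta(M)$. Such relations can be multiplied and inverted. The identities below are multiplicative in $M$, so they may be checked on the generators $M=\Ind_{E/F}(\xi-1)$, with $E/F$ unramified, of Lemma \ref{generators}. For these $\det M=\xi|_{F^\times}$.

\begin{prop}[Deligne--Henniart]\label{twist}
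Let $U$ be a smooth representation over $K$ with finite image and $U^{P_F}=0$. Then $\gamma(U\otimes M,X,\psi)\sim1$.
\end{prop}
\begin{proof}
\emph{Step 1: the case of a character $U=\chi$.} Its conductor $a$ is at least $2$. Choose $c\in F^\times$ of valuation $a+n(\psi)$ with $\chi(1+y)=\psi(y/c)$ for $y\in\fp_F^{a-1}$. Let $E/F$ be unramified, let $\xi$ be a tame character of $E^\times$, and put $\chi_E=\chi\circ N_{E/F}$. For $y\in\fp_E^{a-1}$ we have $N_{E/F}(1+y)\equiv1+\tr_{E/F}y$ modulo $\fp_F^a$, so $(\chi_E\xi)(1+y)=\psi_E(y/c)$. In the integral (D4) for $\epsilon(\chi_E\xi,\psi_E)$, the substitution $z\mapsto z(1+y)$ thus multiplies the integrand by $\psi_E(y(z-c^{-1}))$. Averaging over $y$ restricts the integral to $c^{-1}(1+\fp_E)$, where $\xi^{-1}$ has the constant value $\xi(c)$. By (D2),
$$\gamma(\chi\otimes\Ind_{E/F}(\xi-1),X,\psi)=\frac{\epsilon(\chi_E\xi,\psi_E)}{\epsilon(\chi_E,\psi_E)}=\xi(c),$$
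as required.

\emph{Step 2: if $L/F$ is totally ramified of $p$-power degree, then}
$$\gamma(M|_{W_L},X,\psi_L)\sim\gamma(M,X,\psi).$$
By (D3) we may change the two additive characters independently. Take them adapted to a uniformizer $\varpi_L$ and to $\varpi=N_{L/F}\varpi_L$. The restriction of $\Ind_{E/F}(\xi-1)$ to $W_L$ is $\Ind_{EL/L}(\xi\circ N_{EL/E}-1)$. We have $N_{EL/E}(\varpi_L/[x])=\varpi/[x^{[L:F]}]$, and $x\mapsto x^{[L:F]}$ is a permutation of the residue field preserving the trace to $\FF_p$. So $\xi$ and $\xi\circ N_{EL/E}$ have the same sums $g$ and $g^*$. By (D2) and \eqref{rankone}, the two gamma factors are then equal.

\emph{Step 3.} We show that
$$\gamma(U\otimes M,X,\psi)\sim\gamma(U^{P_F}\otimes M,X,\psi)$$
for every smooth $U$ with finite image, which implies the proposition. Both sides are multiplicative in $U$, so by Brauer's theorem we may take $U=\Ind_{L/F}\chi$ for a character $\chi$. By (D2) the left side is $\gamma(\chi\otimes M|_{W_L},X^{f(L/F)},\psi_L)$. If $\chi$ is wildly ramified, then $U^{P_F}=0$, and Step 1 over $L$ applies. Otherwise, let $L_0/F$ be the maximal tamely ramified subextension of $L/F$. Then $\chi$ extends to a tame character $\chi_0$ of $W_{L_0}=W_LP_F$, and $U^{P_F}=\Ind_{L_0/F}\chi_0$. Now apply (D2) to the right side, and Step 2 to $L/L_0$ and $\chi_0\otimes M|_{W_{L_0}}$. The latter has determinant $\det M|_{W_{L_0}}$ because $M$ has degree zero.
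\end{proof}

For each $\tau\ne1$, let $c_\tau\in W_{E_\tau}$ be an element furnished by Proposition \ref{twist} for $\tilde\tau$ and $\psi_{E_\tau}$. Put $\gamma_\tau=\gamma(\Ind_{E_\tau/F}\tilde\tau,X,\psi)$, which lies in $\Lambda^\times X^{\ZZ}$ by Lemma \ref{unit}. If $V$ is a smooth tame representation of $W_{E_\tau}$ over $\kappa$, then (D2) and the proposition, applied to $V-(\dim V)\cdot1$, give
\begin{equation}\label{wildformula}
\gamma(\Ind_{E_\tau/F}(\tilde\tau\otimes V),X,\psi)=\gamma_\tau^{\dim V}\det V(c_\tau).
\end{equation}

\section{Proof of main theorem}\label{proof}
We need two remarks on $R(X)$. First, $(R_1\times R_2)(X)=R_1(X)\times R_2(X)$, since denominators over $R_1$ and $R_2$ can be given the same highest and lowest degrees by multiplying them by elements $X^i(1+X)^j$. Second, $S$ contains no zero divisors, so a fraction vanishes only if its numerator does. An identity in $R(X)$ may therefore be checked on an affine open cover of $\Spec R$ and, when $R$ is a test ring, at the integral points.

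\begin{proof}[Proof of Theorem \ref{main}]
Write $\psi=\psi_0(b\,\cdot)$ with $\psi_0$ adapted to $\varpi$, and choose $c_1\in W_F$ with image $b\in F^\times$. Put $\gamma_1=(qX)^{v(b)}$. For any representation $\rho$ over $R$, with $M_\tau=M_\tau(\rho)$, define on each connected component of $\Spec R$
\begin{equation}\label{formula}
\gamma_R(\rho,X,\psi)=\frac{Z(M_1,X)}{Z^*(M_1,\frac1{qX})}\,\prod_\tau\gamma_\tau^{\rk M_\tau}\det M_\tau(c_\tau).
\end{equation}
When $\psi=\psi_0$ and $c_1=1$, this is \eqref{intro}. It is a unit of $R(X)$ by Theorem \ref{tamethm}(1), and by Lemma \ref{finite} it is defined for all $\ell$-adically continuous $\rho$. Every term commutes with base change and is multiplicative in exact sequences, which proves (1) and (3).

Suppose that $\rho$ is smooth over a field of characteristic zero. We claim that \eqref{formula} is its classical gamma factor. We may enlarge the field so that it is algebraically closed and contains $K$, and then decompose $\rho$ as in \eqref{clifford}. The summand $\tau=1$ is handled by Theorem \ref{tamethm}(2) and (D3), and the others by \eqref{wildformula}. This proves the claim, and (2) follows from it by (3) and Lemma \ref{monodromy}.

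For uniqueness, consider two rules satisfying (1) and (2). On a representation over a test ring furnished by Proposition \ref{lift}(2), they agree at every integral point, so they agree. By (1) and that proposition, they agree on any $\ell$-adically continuous $\rho$ Zariski locally, and hence globally.

For (4), let $r$ be a smooth representation of $W_E$ of rank $n$ over $R$, and put
$$\lambda_R(r)=\gamma_R(\Ind_{E/F}r,X,\psi)\,/\,\gamma_R(r,X^f,\psi_E).$$
It suffices to show that $\lambda_R(r)=\lambda_R(1)^n$. This identity is local on $\Spec R$ and preserved by base change. By Proposition \ref{lift}(2) for $E$, it is enough to prove it for $\ell$-adically continuous $r$ over a test ring. Passing to integral points, we may take $r$ to be an $\ell$-adic representation over a field. By multiplicativity and Lemma \ref{monodromy}, we may further take $r$ smooth. All the gamma factors involved are now the classical ones, and the identity is (D2) for $r-n\cdot1$.
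\end{proof}

\end{document}
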